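\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Gm}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\tu}{\tilde u}
\newcommand{\ua}{u^{\rm a}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\Proof}{\noindent{\bf Proof:} }

\title{Sharp interface limit and surface energy of the bidomain model\\ with unequal anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

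\begin{document}
\maketitle

\begin{abstract}
The bidomain model of cardiac tissue couples an Allen-Cahn equation to an elliptic equation. For nearly balanced wells, formal expansions predict that its fronts move by a forced anisotropic mean curvature flow. The coupling is of highest order and there is no comparison principle. We prove the predicted limit in two and three dimensions, for space dependent conductivities with strongly convex Frank diagram, as long as the limit flow is smooth. For prepared data the error is of the order of the front width, which is optimal. For arbitrary conductivities we show that the limit surface energy is the convex envelope of the energy of planar fronts. The proofs split the extracellular potential into a layer part and the solution of a transmission problem, and they calibrate the energy by a null Lagrangian.
\end{abstract}

\begin{center}
\parbox{.87\textwidth}{{\em Key words:} bidomain model, sharp interface limit, kinetic relation, anisotropic mean curvature flow, model error, null Lagrangian, $\Gamma$-convergence}
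\end{center}

\section{Introduction}\label{S1}

This paper concerns the speed of thin excitation fronts in the bidomain model, the standard continuum model for the electric activity of the heart \cite{CPS}. A law for this speed has long been known from formal expansions. Our aim is to prove it, and to determine how far the solutions of the model are from the solutions of the law.

Let $d\in\{2,3\}$ and let $\Om\subset\R^d$ be a bounded domain with smooth boundary. We also admit the flat torus, for which boundary conditions and boundary terms are to be dropped. The unknowns are the intracellular potential $u_i$, the extracellular potential $u_e$ and the transmembrane potential $u=u_i-u_e$. They satisfy
\begin{align}
\pa_tu&=\dv(A_i\na u_i)-\frac1{\eps^2}W'(u)+\frac g\eps P(u),\label{E1.1}\\
0&=\dv(A_i\na u_i+A_e\na u_e)\label{E1.2}
\end{align}
in $\Om\times(0,T)$, together with
\begin{equation}\label{E1.3}
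A_i\na u_i\cdot n_{\pa\Om}=A_e\na u_e\cdot n_{\pa\Om}=0\quad\text{on }\pa\Om,\qquad u(\cdot,0)=u_0 .
\end{equation}
The conductivities $A_i(x)$, $A_e(x)$ are symmetric positive definite matrices, smooth on $\overline\Om$. The function $g(x,t)$ is smooth, $\eps\in(0,1]$ is the front width, and
\[
P(u)=u(1-u),\qquad W(u)=\tfrac12P(u)^2 .
\]
Thus the ionic current is the Nagumo cubic with threshold $(1-\eps g)/2$. If $A_e$ is a constant multiple of $A_i$, the system reduces to a scalar Allen-Cahn equation. Cardiac tissue does not have this property. In general, eliminating $u_e$ produces a non-local operator of second order without a maximum principle.

We first describe the results informally; the precise statements are in Section~\ref{S2.3}. A planar front with normal $n$ has the energy $\frac16\sigma(x,n)$ per unit area, where
\begin{equation}\label{E1.4}
\sigma(x,k)=\Big(\frac{(A_ik\cdot k)(A_ek\cdot k)}{(A_i+A_e)k\cdot k}\Big)^{1/2}.
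\end{equation}
The set $\{k\mid\sigma(x,k)\le1\}$ is called the Frank diagram. It need not be convex. The predicted kinetic relation for the normal speed $s$ of the front $\Gm(t)$ is
\begin{equation}\label{E1.5}
s=\sigma(x,n)\,(\kappa_\sigma-g),\qquad \kappa_\sigma=-\dv\sigma_k(x,n).
\end{equation}
Here $n$ points into the excited region, $s$ is measured in the direction of $n$, and $\sigma_k$ is the gradient with respect to $k$. We prove that if the Frank diagram is strongly convex, then $u$ converges to the characteristic function $\chi$ of the region moving by \eqref{E1.5}, on every time interval on which this motion is smooth. It suffices that the initial data and their energies converge. For prepared data we obtain
\begin{equation}\label{E1.6}
\sup_{0\le t\le T}\|u(t)-\chi(t)\|_{L^1(\Om)}\le C\eps ,
\end{equation}
and $u_e$ converges to the solution $v_0$ of a transmission problem on $\Gm(t)$. Without any convexity assumption we prove that the $\Gamma$-limit of the energy is the perimeter weighted with the convex envelope of $\frac16\sigma$.

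The starting point is an idea from Alber's study \cite{Alber} of the Allen-Cahn equation coupled to linear elasticity. Near the interface he splits the elliptic field into a one-dimensional layer function, fixed by the acoustic tensor, and the solution of a transmission problem. The remainder is driven by a source concentrated in the layer. This source is too large in $L^2$ and has to be treated as a surface source. We use the corresponding splitting
\begin{equation}\label{E1.7}
u_e=\la u+(v_0-\la\chi)+r,\qquad \la=-\frac{A_in\cdot n}{(A_i+A_e)n\cdot n},
\end{equation}
and apply it to the exact solution. It determines the non-local part of the energy, which has size $\eps$, precisely enough to give the rate \eqref{E1.6}.

Stability requires a second ingredient. The energy density does not dominate the limit density pointwise, since $\na u_i$ and $\na u_e$ need not be parallel. We show that it does so after a null Lagrangian has been added. This makes a relative energy argument possible.

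Section~\ref{S2} contains the limit problem and the two theorems. In Section~\ref{S3} we construct the null Lagrangian, and in Section~\ref{S4} we estimate the remainder in \eqref{E1.7}. The convergence theorem is proved in Section~\ref{S5} and the theorem on the surface energy in Section~\ref{S6}.

We close the introduction with earlier work. Well-posedness of the bidomain equations is treated in \cite{CS,BCP09}. Eikonal-curvature laws were derived formally in \cite{CGT,Keener}. Bellettini, Colli Franzone and Paolini \cite{BCP} discussed the relation of the bidomain model to motion by anisotropic curvature and proved convergence for a scalar anisotropic equation. For scalar equations with space dependent anisotropy see also \cite{AGHMS}. These proofs use the comparison principle. The expansions for the bidomain system and its generalizations in \cite{BPP,ABP} are formal. To our knowledge \eqref{E1.5} has not been justified before when the system does not reduce to a scalar equation.

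The closest rigorous results concern the energy and planar fronts. Ambrosio, Colli Franzone and Savar\'e \cite{ACS} proved that the energies $\Gamma$-converge to a surface integral whose convex integrand is given by a localized minimization problem. We know of no earlier explicit solution of that problem for general conductivities. Mori and Matano \cite{MM} showed that planar fronts are unstable in directions in which the Frank diagram is not convex. Nonlinear stability and instability of planar fronts in a strip are studied in \cite{MMN}.

The relative energy method for the Allen-Cahn equation is due to Fischer, Laux and Simon \cite{FLS}, and an anisotropic version is in \cite{LSU}. From these works we take the calibrating vector field and the weighted bulk error. Sharp interface limits for Allen-Cahn equations coupled to a fluid are proved by this method in \cite{AFM} and by matched expansions in \cite{AFLM}. There, as in \cite{Alber}, the second field enters the Allen-Cahn equation through a term of lower order. Adding null Lagrangians to an energy is the translation method from the theory of composites, see \cite{Milton}. The algebraic fact we need for it is a theorem of Terpstra \cite{Terpstra}.

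\section{The kinetic relation}\label{S2}

\subsection{Notations}\label{S2.1}

Integrals without a domain are over $\Om$, and $\|\cdot\|$ is the norm of $L^2(\Om)$. We write $v=u_e$ and $M=A_i+A_e$. For $p,q,k\in\R^d$, $k\ne0$, let
\[
f(x,p,q)=A_i(p+q)\cdot(p+q)+A_eq\cdot q,\qquad J(x,p,q)=A_ip+Mq,\qquad \la_0(x,k)=-\frac{A_ik\cdot k}{Mk\cdot k}.
\]
The argument $x$ is often omitted. The form $f$ is positive definite in $(p,q)$, and $J=\frac12\pa_qf$. Completing the square gives, for $a,b\in\R$,
\begin{equation}\label{E2.1}
f(ak,bk)=a^2\sigma(k)^2+(Mk\cdot k)\big(b-\la_0(k)a\big)^2 .
\end{equation}

To every $u\in H^1(\Om)$ we associate the function $v\in H^1(\Om)$ with mean value zero that satisfies
\begin{equation}\label{E2.2}
\int J(\na u,\na v)\cdot\na\phi=0\qquad\text{for all }\phi\in H^1(\Om).
\end{equation}
It minimizes $\int f(\na u,\na v)$. The energy and its derivative $\mu$ are
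\begin{equation}\label{E2.3}
E_\eps[u]=\int\frac\eps2f(\na u,\na v)+\frac1\eps W(u),\qquad
\langle\mu,\phi\rangle=\int\eps A_i\na(u+v)\cdot\na\phi+\frac1\eps W'(u)\phi ,
\end{equation}
and \eqref{E1.1} -- \eqref{E1.3} takes the form
\begin{equation}\label{E2.4}
\eps\,\pa_tu=-\mu+gP(u).
\end{equation}

For $u_0\in H^1(\Om)$ this equation has a unique solution with $u\in C([0,T];H^1)\cap H^1(0,T;L^2)$ and $u,v\in L^2(0,T;H^2)$. Indeed, $u\mapsto\int f(\na u,\na v)$ is a closed quadratic form comparable to $\|\na u\|^2$, and the nonlinearity is locally Lipschitz from $H^1$ to $L^2$ because $d\le3$. The $H^2$-regularity follows from the Neumann problems for $u_i$ and $u_e$. Blow-up is excluded by
\begin{equation}\label{E2.5}
\frac d{dt}E_\eps[u]=\int-\eps(\pa_tu)^2+gP(u)\pa_tu\le\frac12\|g\|_{L^\infty}^2E_\eps[u].
\end{equation}

\begin{defi}\label{D2.1}
A unit vector $n$ is {\em strongly exposed} at $x$ if there is $c>0$ such that
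\begin{equation}\label{E2.6}
\sigma(x,k)^2\ge\big(\sigma_k(x,n)\cdot k\big)^2+c\,|k-(k\cdot n)n|^2\qquad\text{for all }k\in\R^d .
\end{equation}
\end{defi}

We call the Frank diagram strongly convex if $\sigma_{kk}(x,k)$ is positive definite on $k^\perp$ for every $k\neq0$. In that case every $n$ is strongly exposed. To see this, note that $\sigma$ is even and convex. Hence $\sigma(k)-|\sigma_k(n)\cdot k|$ is positive on the unit sphere except at $\pm n$, where it has nondegenerate minima.

\subsection{The evolution problem for the front $\boldsymbol\Gm$}\label{S2.2}

Let $\Gm(t)$, $0\le t\le T$, be a smooth family of closed hypersurfaces in $\Om$. We assume that $\Gm(t)$ separates the excited region $\Om^+(t)$ from the rest of $\Om$. Let $\chi(t)$ be the characteristic function of $\Om^+(t)$, and let $n$ be the unit normal pointing into $\Om^+(t)$. The curvature $\kappa_\sigma$ in \eqref{E1.5} does not depend on the extension of $n$, because $\sigma_{kk}(x,n)n=0$.

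The anisotropic signed distance $\rho$ is the solution of
\begin{equation}\label{E2.7}
\sigma(x,\na\rho)=1,\qquad \rho=0\ \text{ and }\ \na\rho=n/\sigma(x,n)\quad\text{on }\Gm(t).
\end{equation}
This problem is noncharacteristic, since $\sigma_k(x,k)\cdot k=\sigma(x,k)$. Therefore $\rho$ exists and is smooth in $(x,t)$ on the closure of a neighborhood $\cU=\{|\rho|<2\delta\}$ of the front, which stays away from $\pa\Om$. We fix $\delta>0$ so small that Lemma~\ref{L3.2} below applies. Outside $\cU$ we set $\rho=2\delta$ in $\Om^+$ and $\rho=-2\delta$ elsewhere. The field $\xi_0=\sigma_k(x,\na\rho)$ satisfies $\xi_0\cdot\na\rho=1$ in $\cU$. Since $s=-\pa_t\rho/|\na\rho|$, the law \eqref{E1.5} is equivalent to
\begin{equation}\label{E2.8}
\pa_t\rho=\dv\xi_0+g\qquad\text{on }\Gm(t).
\end{equation}

Choose $\zeta\in C_0^\infty((-2\delta,2\delta))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-\delta,\delta]$. We define the smooth fields
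\begin{equation}\label{E2.9}
N=\zeta(\rho)\na\rho,\qquad\la=\zeta(\rho)\la_0(x,\na\rho),\qquad K=A_i+\la M .
\end{equation}
Then
\begin{equation}\label{E2.10}
KN\cdot N=0\qquad\text{for }|\rho|\le\delta ,
\end{equation}
so that $Kn$ is tangential to $\Gm$. The limit $v_0(t)$ of the extracellular potential is the solution with mean value zero of
\begin{equation}\label{E2.11}
\begin{gathered}
\dv(M\na v_0)=0\quad\text{in }\Om\setminus\Gm(t),\qquad M\na v_0\cdot n_{\pa\Om}=0\quad\text{on }\pa\Om,\\
[v_0]=\la,\qquad[M\na v_0]\cdot n=-\dv_\Gm(Kn)\quad\text{on }\Gm(t).
\end{gathered}
\end{equation}
The bracket denotes the limit from $\Om^+$ minus the limit from the other side.

\subsection{The asymptotic solution and the main theorems}\label{S2.3}

The profile $\theta(y)=1/(1+e^{-y})$ solves $\theta'=P(\theta)$. We define the asymptotic solution by
\begin{equation}\label{E2.12}
\ua=\chi+\zeta(2\rho)\big(\theta(\rho/\eps)-\chi\big).
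\end{equation}
For a solution $u$ of \eqref{E2.4} we call
\[
e_\eps(t)=\|u(t)-\chi(t)\|_{L^1(\Om)}+\Big|E_\eps[u(t)]-\frac16\int_{\Gm(t)}\sigma(x,n)\,dS\Big|
\]
the model error.

\begin{theo}\label{T2.2}
Let $\Gm(t)$, $0\le t\le T$, be a smooth solution of \eqref{E1.5} whose normal is strongly exposed at each of its points. Let $u$ solve \eqref{E1.1} -- \eqref{E1.3} with $E_\eps[u_0]\le E_0$. Then the following estimates hold for all $\eps\in(0,1]$, $t\in[0,T]$ and $\phi\in C^\infty(\overline\Om)$. The constants do not depend on $\eps$, $t$ and $u_0$.

(i) For arbitrary initial data,
\begin{equation}\label{E2.13}
e_\eps(t)\le C\big(e_\eps(0)+\eps\big)^{1/2},\qquad
\Big|\int\phi\,(v-v_0)(t)\Big|\le C_\phi\big(e_\eps(0)+\eps\big)^{1/2}.
\end{equation}

(ii) If $u_0=\ua(0)$, then
\begin{equation}\label{E2.14}
e_\eps(t)\le C\eps,\qquad\Big|\int\phi\,(v-v_0)(t)\Big|\le C_\phi\eps,\qquad\|(v-v_0)(t)\|\le C\eps^{1/2}.
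\end{equation}
\end{theo}

The proof occupies Sections~\ref{S3} -- \ref{S5}. It shows that (ii) holds for all data for which the functional $R$ in \eqref{E4.1} is of order $\eps^2$.

The order $\eps$ of $e_\eps$ cannot be improved. The energy bound gives $\|\na u\|^2\le C/\eps$. So on at least half of the normal segments through $\Gm(t)$, the function $u$ varies by at most $\frac14$ within distance $c\eps$ of the front. Since $\chi$ jumps by $1$, it follows that $\|u-\chi\|_{L^1}\ge c'\eps$.

In the second theorem $\sigma^{**}(x,\cdot)$ is the convex envelope of $\sigma(x,\cdot)$, and $E_\eps=\infty$ outside $H^1(\Om)$.

\begin{theo}\label{T2.3}
For arbitrary conductivities the functionals $E_\eps$ $\Gamma$-converge in $L^1(\Om)$. The limit equals
\[
\frac16\int_{\Om\cap\pa^*O}\sigma^{**}(x,n)\,dS
\]
on the characteristic function of a set $O$ of finite perimeter in $\Om$, and it equals $\infty$ on all other functions.
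\end{theo}

The proof is given in Section~\ref{S6}.

\subsection{Consequences for numerical simulations}\label{S2.4}

A simulation of \eqref{E1.1} -- \eqref{E1.3} has to resolve the length $\eps$, whereas \eqref{E1.5} and \eqref{E2.11} contain no small parameter. By Theorem~\ref{T2.2}(ii), passing to these two problems changes the excited region by $O(\eps)$ in measure. It also changes smooth averages of the extracellular potential, such as the signal of an electrode, by $O(\eps)$.

Theorem~\ref{T2.3} shows that a convexity hypothesis is needed. If $\sigma^{**}<\sigma$ at a normal of $\Gm$, then $\frac16\int_\Gm\sigma$ is not the limit energy of the front. As an example take $d=2$, $A_i={\rm diag}(1+a,1-a)$ and $A_e={\rm diag}(1-a,1+a)$ with $0\le a<1$. On the unit circle with angle $\vartheta$ we have $\sigma^2=(1-y)/2$, where $y=a^2\cos^22\vartheta$. The quantity $\sigma+\pa_\vartheta^2\sigma$ has the sign of $1-4a^2+6y-3y^2$. Hence the Frank diagram is strongly convex exactly for $a<\frac12$. The coordinate directions are strongly exposed for every $a$.

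Our results do not cover the motion of closed fronts for a non-convex Frank diagram, or the motion after a singularity of \eqref{E1.5}. They also do not cover recovery variables, or a threshold that stays at a fixed distance from $\frac12$ as $\eps\to0$.

\subsection{Solutions of the transmission problems}\label{S2.5}

A function is called piecewise smooth if it is smooth up to the boundary on both sides of $\Gm(t)$. We use the following classical regularity result for transmission problems, see \cite[Chapter~3, \S16]{LU}. Let $b$ be a piecewise smooth vector field, and let $\gamma$ be a smooth function on $\Gm(t)$ with integral zero. Then the solution $\Phi\in H^1(\Om)$ of
\begin{equation}\label{E2.15}
\int M\na\Phi\cdot\na\phi=\int b\cdot\na\phi+\int_\Gm\gamma\phi\,dS\qquad\text{for all }\phi\in H^1(\Om)
\end{equation}
is continuous and piecewise smooth. Each piecewise $C^k$-norm of $\na\Phi$ is bounded by finitely many such norms of the data, uniformly in $t\in[0,T]$.

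Problem \eqref{E2.11} is of this type. It states that $w_0=v_0-\la\chi$ belongs to $H^1(\Om)$ and satisfies
\begin{equation}\label{E2.16}
\int M\na w_0\cdot\na\phi=-\int\chi M\na\la\cdot\na\phi+\int_\Gm\phi\,\dv_\Gm(Kn)\,dS .
\end{equation}
Consequently the field
\begin{equation}\label{E2.17}
h=\na w_0+\chi\na\la ,
\end{equation}
which equals $\na v_0$ away from the front, is piecewise smooth. All piecewise smooth fields used below are bounded in these norms, uniformly in $t$.

\section{The calibrated energy}\label{S3}

In Sections~\ref{S3} -- \ref{S5} the hypotheses of Theorem~\ref{T2.2} are in force. The letters $c$ and $C$ denote positive constants which depend only on the coefficients, on $\Gm$ and on $E_0$.

\subsection{Notations}\label{S3.1}

Let $\omega=\min\{|\rho|,\delta\}$. Choose an even function $\eta\in C_0^\infty((-\delta,\delta))$ with $0\le\eta\le1$ and $c\,\omega^2\le1-\eta(\rho)\le C\omega^2$. We set
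\begin{equation}\label{E3.1}
\xi=\eta(\rho)\xi_0,\qquad B=-\zeta(\rho)\,\pa_t\rho\,\xi_0,\qquad D_t=\pa_t+B\cdot\na ,
\end{equation}
and write $(\na B)_{kl}=\pa_lB_k$. From $\xi_0\cdot\na\rho=1$ we get $D_t\rho=0$ for $|\rho|\le\delta$. Differentiation yields
\begin{equation}\label{E3.2}
D_tN=-(\na B)^TN\qquad\text{for }|\rho|\le\delta .
\end{equation}
The functions $\omega$, $\eta(\rho)$ and $\ua$ depend only on $\rho$ and are locally constant for $|\rho|\ge\delta$. Therefore
\begin{equation}\label{E3.3}
D_t\omega=D_t\eta(\rho)=D_t\ua=0\qquad\text{in }\Om .
\end{equation}

All densities below are quadratic forms in a vector $Z=(p,q,m)\in\R^d\times\R^d\times\R$. They are evaluated at
\[
Z[u]=(\na u,\na v,m),\qquad m=P(u)/\eps .
\]
For $|\rho|\le\delta$ an ideal front corresponds to a multiple of $Z_0=(N,\la N,1)$. The deviation from an ideal front located on $\Gm$ is measured by
\begin{equation}\label{E3.4}
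|Z|_*^2=|p-mN|^2+|q-\la p|^2+\omega^2(|p|^2+m^2).
\end{equation}

\subsection{Construction of the null Lagrangian}\label{S3.2}

We use the following theorem of Terpstra \cite{Terpstra}; see also \cite[Section~5.3.2]{Dac}. It says that rank-one convex quadratic forms on $2\times d$ matrices are polyconvex.

\begin{theo}[Terpstra]\label{T3.1}
Let $F$ be a quadratic form on $\R^d\times\R^d$ with $F(ak,bk)\ge0$ for all $a,b\in\R$ and $k\in\R^d$. Then there is an antisymmetric matrix $\La$ such that $F(p,q)+2\La p\cdot q\ge0$ for all $p,q$.
\end{theo}

\begin{lem}\label{L3.2}
If $\delta$ is small, there is a smooth field $\La_0$ of antisymmetric matrices on $\overline\cU$ such that $f(p,q)+2\La_0p\cdot q$ is positive definite and
\begin{equation}\label{E3.5}
\La_0\na\rho=-j,\qquad\text{where }j=\big(A_i+\la_0(x,\na\rho)M\big)\na\rho .
\end{equation}
\end{lem}

\Proof Let $\Pi$ be the orthogonal projection onto $(\na\rho)^\perp$. We first work at a fixed point of the front, and put $Q(p,q)=|\Pi p|^2+|q-\la p|^2$. The function $\la_0$ is even, homogeneous of degree zero and smooth on the sphere. Hence $|k|\,|\la_0(k)-\la|\le C|\Pi k|$. With \eqref{E2.1} and \eqref{E2.6} this gives
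\[
Q(ak,bk)\le C\Big(a^2|\Pi k|^2+|k|^2\big(b-\la_0(k)a\big)^2\Big)\le C\Big(f(ak,bk)-a^2(\xi_0\cdot k)^2\Big).
\]
Theorem~\ref{T3.1}, applied to $f-(\xi_0\cdot p)^2-cQ$, provides an antisymmetric $\La_*$ with
\begin{equation}\label{E3.6}
f(p,q)+2\La_*p\cdot q-(\xi_0\cdot p)^2\ge cQ(p,q)\qquad\text{for all }p,q .
\end{equation}
The form $Q+(\xi_0\cdot p)^2$ is positive definite, and so is $f+2\La_*p\cdot q$. By \eqref{E2.1} and \eqref{E2.7} the left side of \eqref{E3.6} vanishes at $(N,\la N)$. It is nonnegative, so its $q$-gradient vanishes there. This means $\La_*N=-j$.

Next we extend $\La_*$ to a neighborhood of the chosen point. Since $j\cdot\na\rho=0$, the antisymmetric field
\[
\frac{\na\rho\otimes j-j\otimes\na\rho}{|\na\rho|^2}+\Pi\La_*\Pi
\]
satisfies \eqref{E3.5} everywhere, and it equals $\La_*$ at that point. Positive definiteness persists nearby. Both requirements are preserved under convex combinations. A partition of unity on a neighborhood of the compact set $\bigcup_t\Gm(t)\times\{t\}$ therefore completes the construction. \qed

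\medskip
We put $\La=\zeta(\rho)\La_0$ and
\begin{equation}\label{E3.7}
G^0(Z)=\tfrac12f(p,q)+\tfrac12m^2-m\,\xi\cdot p,\qquad G(Z)=G^0(Z)+\La p\cdot q .
\end{equation}
For $|\rho|\le\delta$ let $G^1$ be the form obtained from $G$ by replacing $\xi$ with $\xi_0$. Thus
\begin{equation}\label{E3.8}
G=G^1+(1-\eta)\,m\,\xi_0\cdot p\qquad\text{for }|\rho|\le\delta .
\end{equation}

\begin{lem}\label{L3.3}
For $|\rho|\le\delta$ we have $\na_ZG^1(Z_0)=0$. Moreover, in all of $\Om$,
\begin{equation}\label{E3.9}
c|Z|_*^2\le G(Z)\le C|Z|_*^2 .
\end{equation}
\end{lem}

\Proof At $Z_0$ we find $\pa_mG^1=1-\xi_0\cdot N=0$. By \eqref{E3.5},
\[
\pa_qG^1=KN+\La N=0,\qquad\pa_pG^1=(1+\la)A_iN+\la KN-\xi_0 .
\]
The last expression also vanishes. This follows by differentiating $\sigma(k)^2=f(k,\la_0(k)k)$ at $k=N$ and using \eqref{E2.7} and \eqref{E2.10}.

Hence $G^1(Z)=G^1(Z-mZ_0)$. The last component of $Z-mZ_0$ is zero. By Lemma~\ref{L3.2}, $G^1(Z)$ is therefore comparable to $|p-mN|^2+|q-\la p|^2$. The form $G^+=\frac12f+\La p\cdot q+\frac12m^2$ is uniformly positive definite in $\Om$, being a convex combination of two such forms. Finally $G=\eta G^1+(1-\eta)G^+$, and $1-\eta$ is comparable to $\omega^2$. This gives \eqref{E3.9}. \qed

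\section{The extracellular potential in the layer}\label{S4}

In this section $t$ is fixed, and $u\in H^1(\Om)$ is any function with $E_\eps[u]\le E_1$. The constant $E_1$ is chosen so large that this bound holds for the exact solution and for $\ua$. This is possible by \eqref{E2.5} and because $\eps\|\na\ua\|^2+\eps^{-1}\|P(\ua)\|^2\le C$.

\subsection{The error functional}\label{S4.1}

In accordance with \eqref{E1.7} and \eqref{E2.17} we write
\[
\tu=u-\chi,\qquad r=v-\la u-w_0,\qquad z=\na v-\la\na u-h=\na r+\tu\na\la .
\]
Let $\tilde Z[u]=(\na u,\na v-h,m)$ and $\Psi(u)=\int_0^u|P|$. We define
\begin{equation}\label{E4.1}
\begin{gathered}
\cF[u]=\eps\int|\tilde Z[u]|_*^2=\eps\int|\na u-mN|^2+|z|^2+\omega^2(|\na u|^2+m^2),\\
\cB[u]=\int\omega\,|\Psi(u)-\Psi(\chi)|,\qquad R[u]=\cF[u]+\cB[u]+\eps^2 .
\end{gathered}
\end{equation}
We abbreviate $\|\tu\|_1=\|\tu\|_{L^1(\Om)}+\|\tu\|_{L^1(\pa\Om)}$.

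\begin{lem}\label{L4.1}
We have $\|\tu\|_1+\|\tu\|^2\le CR[u]^{1/2}$.
\end{lem}

\Proof Let $S$ be the set where $|u-(1-\chi)|\le\frac12$. Outside $S$ we have $|\tu|\le2|P(u)|$, because $|P(u)|=|\tu|\,|u-(1-\chi)|$. On $S$ we have $|\tu|\le\frac32$ and $|\Psi(u)-\Psi(\chi)|\ge c$. For every $\tau>0$ it follows that
\[
|S|\le|\{\omega<\tau\}|+C\cB/\tau\le C(\tau+\cB/\tau),
\]
and hence $|S|\le C\cB^{1/2}$. The energy bound gives $\|P(u)\|^2\le2E_1\eps$. Furthermore
\[
\int|P(u)|\le\eps\Big(\int(\omega^2+\eps^2)m^2\Big)^{1/2}\Big(\int\frac1{\omega^2+\eps^2}\Big)^{1/2}\le C(\cF+\eps^2)^{1/2}.
\]
These inequalities bound $\|\tu\|_{L^1(\Om)}$ and $\|\tu\|^2$.

In a fixed neighborhood of $\pa\Om$ we have $\omega=\delta$, and $\chi$ is locally constant. Since $\tu^2\le C|\Psi(u)-\Psi(\chi)|$, the trace theorem in $W^{1,1}$ yields
\[
\|\tu\|_{L^2(\pa\Om)}^2\le C\int_{\{\omega=\delta\}}|\Psi(u)-\Psi(\chi)|+\eps|m||\na u|\le C(\cB+\cF).
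\]
This bounds the boundary term. \qed

\subsection{Estimates for the remainder}\label{S4.2}

Subtracting \eqref{E2.16} from \eqref{E2.2} we obtain, for all $\phi\in H^1(\Om)$,
\begin{equation}\label{E4.2}
\int M\na r\cdot\na\phi=-\int K\na u\cdot\na\phi-\int_\Gm\phi\,\dv_\Gm(Kn)\,dS-\int\tu\,M\na\la\cdot\na\phi .
\end{equation}
The field $K\na u$ has size $1/\eps$ in the layer. By \eqref{E2.10} its leading part is tangential, so it acts like the surface term in \eqref{E4.2} and nearly cancels it. The next two lemmas make this precise.

\begin{lem}\label{L4.2}
(i) If $\beta$ is piecewise smooth and $[\beta]\cdot n=0$, then
\[
\Big|\int\beta\cdot\na u-\int_\Gm\beta\cdot n\,dS\Big|\le C_\beta\|\tu\|_1 .
\]
(ii) If $b$ is piecewise smooth, then $\big|\int b\cdot z\big|+\big|\int b\cdot\na r\big|\le C_b\|\tu\|_1$.
\end{lem}

\Proof In (i) the distribution $\dv\beta$ is a bounded function. By the divergence theorem the difference equals $-\int\tu\dv\beta+\int_{\pa\Om}\tu\,\beta\cdot n_{\pa\Om}\,dS$.

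For (ii) let $\Phi$ solve \eqref{E2.15} with $\gamma=0$, and put $\beta=K\na\Phi$. On the front $\beta\cdot n=Kn\cdot\na\Phi$ is a tangential derivative of the continuous function $\Phi$. Therefore $[\beta]\cdot n=0$, and
\[
-\int_\Gm\Phi\dv_\Gm(Kn)\,dS=\int_\Gm\beta\cdot n\,dS .
\]
Equation \eqref{E4.2} with $\phi=\Phi$ becomes
\[
\int b\cdot\na r=-\int\beta\cdot\na u+\int_\Gm\beta\cdot n\,dS-\int\tu\,M\na\la\cdot\na\Phi .
\]
Now apply (i), and recall that $z=\na r+\tu\na\la$. \qed

\begin{lem}\label{L4.3}
The asymptotic solution satisfies $R[\ua]\le C\eps^2$.
\end{lem}

\Proof Let $u=\ua$. For $|\rho|\le\delta/2$ we have $\na u=mN$, and elsewhere $\na u$ and $m$ are exponentially small in $\eps$. The exponential decay of $\theta'$ gives
\[
\eps\int\omega^2(|\na u|^2+m^2)+\cB[u]\le C\eps^2,\qquad\|\tu\|^2\le C\eps .
\]
It remains to show that $\|\na r\|\le C\|\tu\|$.

Let $\phi$ be smooth and put $\beta=\phi\,\dv(KN)\,\zeta(\rho)\xi_0$. Let $U$ be a smooth function whose derivative is supported in $(-\delta,\delta)$. Integration by parts and \eqref{E2.10} give
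\[
\int K\na\big(U(\rho)\big)\cdot\na\phi=-\int U'(\rho)\,\phi\dv(KN)=-\int\beta\cdot\na\big(U(\rho)\big).
\]
We use this identity for $U(\rho)=\ua$. We also let $U$ tend to the Heaviside function, which yields
\[
\int_\Gm\phi\dv_\Gm(Kn)\,dS=\int_\Gm\beta\cdot n\,dS .
\]
The first two terms on the right of \eqref{E4.2} therefore add up to $-\int\tu\dv\beta$. Hence
\[
\Big|\int M\na r\cdot\na\phi\Big|\le C\|\tu\|\,\|\phi\|_{H^1}.
\]
By density we may take for $\phi$ the function $r$ minus its mean value. Poincar\'e's inequality then gives $\|\na r\|\le C\|\tu\|$. \qed

\subsection{Expansion of quadratic functionals}\label{S4.3}

For two functionals of $u$ we write $I\simeq I'$ if there is a bounded function $a(t)$, independent of $u$ and $\eps$, such that
\begin{equation}\label{E4.3}
|I[u]-I'[u]-a(t)|\le C\eps^{-1/2}R[u]^{3/4}
\end{equation}
for all $u$ with $E_\eps[u]\le E_1$. The value of $a(t)$ will not matter, since it cancels when $u$ is compared with $\ua$. From Lemma~\ref{L4.1}, $\|z\|^2\le R/\eps$ and $R\ge\eps^2$ we see that
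\begin{equation}\label{E4.4}
\|\tu\|_1+\|\tu\|^2+\|\tu\|\,\|z\|\le C\eps^{-1/2}R^{3/4}.
\end{equation}

\begin{defi}\label{D4.4}
A quadratic form $\cD(x,t,Z)$ with smooth coefficients is {\em admissible} if it contains no products of $m$ with components of $q$, and if $|\cD(Z)|\le C|Z|_*^2$.
\end{defi}

By Lemma~\ref{L3.3} the form $G$ is admissible.

\begin{lem}\label{L4.5}
Let $\cD$ be admissible. Let $\alpha$ be a smooth function and $\La'$ a smooth field of antisymmetric matrices, both compactly supported in $\Om$. Then
\begin{gather}
\int\La'\na u\cdot\na v\simeq0,\qquad\int\alpha\,J(\na u,\na v)\cdot\na u\simeq0,\label{E4.5}\\
\int\cD(Z[u])\simeq\int\cD(\tilde Z[u]).\label{E4.6}
\end{gather}
\end{lem}

\Proof Let $b$ be a smooth vector field with compact support. Since $u^2=\chi+2\chi\tu+\tu^2$, the estimate \eqref{E4.4} shows that
\[
\int u\,b\cdot\na u=-\frac12\int u^2\dv b\simeq0 .
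\]
Inserting $\na v=\la\na u+h+z$ we get
\[
\int u\,b\cdot\na v=\int u\,\la b\cdot\na u+\int\chi b\cdot h+\int\tu\,b\cdot h+\int\chi b\cdot z+\int\tu\,b\cdot z\simeq0 .
\]
Here the second term is independent of $u$, and the fourth is estimated by Lemma~\ref{L4.2}(ii). Both integrals in \eqref{E4.5} reduce to these two types. Indeed, antisymmetry and \eqref{E2.2} with $\phi=\alpha u$ give
\begin{equation}\label{E4.7}
\int\La'\na u\cdot\na v=-\int u\sum_{k,l}\pa_l\La'_{kl}\,\pa_kv,\qquad\int\alpha\,J\cdot\na u=-\int u\,J\cdot\na\alpha .
\end{equation}

To prove \eqref{E4.6} we write, with smooth matrices $K_1$ and $K_2=K_2^T$,
\[
\cD(Z)=\cD_0(p,m)+(q-\la p)\cdot K_1p+(q-\la p)\cdot K_2(q-\la p).
\]
On $\Gm$ we have $|Z_0+(0,q',0)|_*=|q'|$. Thus $\cD(Z_0+(0,q',0))=O(|q'|^2)$, which forces $K_1N=0$ on $\Gm$. Since $\na v-\la\na u=z+h$,
\[
\cD(Z[u])-\cD(\tilde Z[u])=K_1^Th\cdot\na u+2K_2h\cdot z+K_2h\cdot h .
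\]
The normal component of $K_1^Th$ vanishes on both sides of $\Gm$. Lemma~\ref{L4.2}(i) therefore applies to the first term, and Lemma~\ref{L4.2}(ii) to the second. The third is independent of $u$. \qed

\section{Proof of Theorem~\ref{T2.2}}\label{S5}

Let $\psi(u)=\int_0^uP$. Since $\na\psi(u)=\eps m\na u$, the relative energy has the two representations
\begin{equation}\label{E5.1}
\cH[u]=E_\eps[u]-\int\xi\cdot\na\psi(u)=\eps\int G^0(Z[u]).
\end{equation}
We compute its time derivative in Section~\ref{S5.1}, derive a stability estimate in Section~\ref{S5.2}, and deduce the theorem in Section~\ref{S5.3}.

\subsection{The time derivative of the relative energy}\label{S5.1}

For a quadratic form $F(x,t,Z)$ we define
\[
\cL F=D_tF-\pa_pF\cdot(\na B)^Tp-\pa_qF\cdot(\na B)^Tq+F\dv B ,
\]
where $D_t$ acts on the coefficients of $F$.

\begin{lem}\label{L5.1}
Let $u$ solve \eqref{E2.4} and put $y=D_tu$. Then, for almost all $t$,
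\begin{align}
\frac d{dt}\cH[u]&=\int y\big(\mu+P(u)\dv\xi\big)+\eps\int(\cL G^0)(Z[u]),\label{E5.2}\\
\frac d{dt}\cH[\ua]&=\eps\int(\cL G^0)(Z[\ua]).\label{E5.3}
\end{align}
\end{lem}

\Proof Let $F=\frac12f+\frac12m^2$. We insert $\phi=B\cdot\na u$ into \eqref{E2.3} and add $\eps$ times \eqref{E2.2} with $\phi=B\cdot\na v$. With $\na(B\cdot\na u)=(B\cdot\na)\na u+(\na B)^T\na u$, the same formula for $v$, and the chain rule, we find
\begin{align*}
\langle\mu,B\cdot\na u\rangle&=\eps\int B\cdot\na\big(F(x,Z[u])\big)-B\cdot\pa_xF+\pa_pF\cdot(\na B)^T\na u+\pa_qF\cdot(\na B)^T\na v\\
&=-\eps\int(\cL F)(Z[u]).
\end{align*}
Because $\pa_tu=y-B\cdot\na u$, it follows that
\begin{equation}\label{E5.4}
\frac d{dt}E_\eps[u]=\langle\mu,y\rangle+\eps\int(\cL F)(Z[u]).
\end{equation}

The field $(\na B)\xi+B\dv\xi-(B\cdot\na)\xi-\xi\dv B$ is the divergence of the antisymmetric matrix $B\otimes\xi-\xi\otimes B$. It has compact support, so it is orthogonal to $\na\psi(u)$. Therefore
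\begin{align*}
\frac d{dt}\int\xi\cdot\na\psi(u)&=\int\big(\pa_t\xi+B\dv\xi\big)\cdot\na\psi(u)-yP(u)\dv\xi\\
&=\int\big(D_t\xi-(\na B)\xi+\xi\dv B\big)\cdot\na\psi(u)-yP(u)\dv\xi .
\end{align*}
The first summand in the last integral is $\eps\,\cL(m\,\xi\cdot p)$ evaluated at $Z[u]$. Subtraction from \eqref{E5.4} gives \eqref{E5.2}, since $\mu\in L^2(\Om)$ for almost all $t$.

The equation \eqref{E2.4} was used only for the regularity of $u$. Hence the computation also applies to the smooth function $\ua$, for which $y=0$ by \eqref{E3.3}. \qed

\medskip
The form $\cL G^0$ contains terms that are linear in the deviation from $Z_0$. They can all be removed by the two identities \eqref{E4.7}.

\begin{lem}\label{L5.2}
The form $\cD=\cL G+(D_t\la)\,J(p,q)\cdot p$ is admissible, and
\begin{equation}\label{E5.5}
\int(\cL G^0)(Z[u])\simeq\int\cD(\tilde Z[u]).
\end{equation}
\end{lem}

\Proof The form $\cD$ contains no products of $m$ with $q$. For $|\rho|\ge\delta$ the bound $|\cD|\le C|Z|_*^2$ is trivial. For $|\rho|\le\delta$ we obtain from \eqref{E3.8} and \eqref{E3.3}
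\[
\cD=\cD^1+(1-\eta)\,\cL(m\,\xi_0\cdot p),\qquad\cD^1=\cL G^1+(D_t\la)\,J\cdot p .
\]
The second summand of $\cD$ is bounded by $C\omega^2|m||p|$.

To estimate $\cD^1$, write $G^1(Z)=\frac12{\sf G}Z\cdot Z$ with a symmetric matrix ${\sf G}$, and define
\[
{\sf B}Z=\big((\na B)^Tp,(\na B)^Tq,0\big),\qquad{\sf T}Z=(0,p,0).
\]
Since $\La p\cdot p=0$, we have $J\cdot p=\pa_qG^1\cdot p={\sf G}Z\cdot{\sf T}Z$. Thus $\cD^1(Z)=\frac12{\sf D}Z\cdot Z$ with the symmetric matrix
\[
{\sf D}=D_t{\sf G}-{\sf GB}-{\sf B}^T{\sf G}+(\dv B){\sf G}+(D_t\la)({\sf GT}+{\sf T}^T{\sf G}).
\]
Lemma~\ref{L3.3} states that ${\sf G}Z_0=0$, and \eqref{E3.2} implies $D_tZ_0=-{\sf B}Z_0+(D_t\la){\sf T}Z_0$. Consequently
\[
{\sf D}Z_0=(D_t{\sf G})Z_0+{\sf G}\,D_tZ_0=D_t({\sf G}Z_0)=0 .
\]
It follows that $|\cD^1(Z)|=|\cD^1(Z-mZ_0)|\le C|Z|_*^2$. So $\cD$ is admissible.

Finally, $\cL(\La p\cdot q)=\La'p\cdot q$ with the antisymmetric matrix
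\[
\La'=D_t\La-\La(\na B)^T-(\na B)\La+\La\dv B .
\]
Hence $\cL G^0=\cD-(D_t\la)J\cdot p-\La'p\cdot q$, and \eqref{E5.5} follows from Lemma~\ref{L4.5}. \qed

\subsection{The stability estimate}\label{S5.2}

\begin{theo}\label{T5.3}
The solution $u$ satisfies $R[u(t)]\le CR[u_0]$ for $0\le t\le T$.
\end{theo}

\Proof We write $R=R[u(t)]$, and similarly $\cF$ and $\cB$. By \eqref{E5.1}, \eqref{E3.7} and Lemma~\ref{L4.5}, there is a bounded function $a(t)$ with
\begin{equation}\label{E5.6}
\Big|\cH[u]-\eps\int G(\tilde Z[u])-\eps a(t)\Big|\le C\eps^{1/2}R^{3/4}.
\end{equation}
The same inequality, with the same $a$, holds for $\ua$. In view of \eqref{E3.9} and Lemma~\ref{L4.3} this gives
\begin{equation}\label{E5.7}
|\cH[\ua]-\eps a(t)|\le C\eps^2 .
\end{equation}
Subtracting and using \eqref{E3.9} again, we obtain
\[
c\cF-C\eps^{1/2}R^{3/4}-C\eps^2\le\cH[u]-\cH[\ua]\le CR .
\]
Young's inequality gives $\eps^{1/2}R^{3/4}\le\tau R+C_\tau\eps^2$ for every $\tau>0$. For a sufficiently large constant $C_*$ we therefore have
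\begin{equation}\label{E5.8}
cR\le Y\le CR,\qquad\text{where }Y=\cH[u]-\cH[\ua]+\cB+C_*\eps^2 .
\end{equation}

We now estimate $dY/dt$. Equation \eqref{E2.4} yields
\[
\mu+P(u)\dv\xi=-\eps y+\eps\big(B\cdot(\na u-mN)+m\,(B\cdot N+g+\dv\xi)\big).
\]
On $\Gm$ we have $B\cdot N=-\pa_t\rho$ and $\dv\xi=\dv\xi_0$. By the kinetic relation \eqref{E2.8}, the smooth function $B\cdot N+g+\dv\xi$ thus vanishes on $\Gm$, and so it is bounded by $C\omega$. Hence
\begin{equation}\label{E5.9}
\int y\big(\mu+P(u)\dv\xi\big)\le-\frac\eps2\|y\|^2+C\cF .
\end{equation}
Next we apply \eqref{E5.5} to $u$ and to $\ua$. The terms independent of $u$ cancel. Admissibility of $\cD$ and Lemma~\ref{L4.3} give
\begin{equation}\label{E5.10}
\eps\int(\cL G^0)(Z[u])-(\cL G^0)(Z[\ua])\le C\cF+C\eps^{1/2}R^{3/4}+C\eps^2\le CR .
\end{equation}
Finally, $\omega$ vanishes on $\Gm$ and satisfies $D_t\omega=0$, while $\chi$ is locally constant away from $\Gm$. Therefore
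\begin{equation}\label{E5.11}
\frac{d\cB}{dt}\le\int\omega|P(u)||y|+C\cB\le\frac\eps4\|y\|^2+\eps\int\omega^2m^2+C\cB\le\frac\eps4\|y\|^2+CR .
\end{equation}
Lemma~\ref{L5.1} and \eqref{E5.8} -- \eqref{E5.11} show that $dY/dt\le CY$. The assertion follows from Gronwall's lemma and \eqref{E5.8}. \qed

\subsection{End of the proof of Theorem~\ref{T2.2}}\label{S5.3}

The energy bound implies
\[
\int|\psi(u)-\psi(\chi)|\le\int|\Psi(u)-\Psi(\chi)|\le C\int|\tu|+P(u)^2\le C\big(\|\tu\|_{L^1(\Om)}+\eps\big).
\]
Moreover $\psi(1)=\frac16$ and $-\int\chi\dv\xi=\int_\Gm\sigma(x,n)\,dS$. From \eqref{E5.1} we conclude that
\begin{equation}\label{E5.12}
\Big|E_\eps[u]-\frac16\int_\Gm\sigma\,dS-\cH[u]\Big|+\cB[u]\le C\big(\|\tu\|_{L^1(\Om)}+\eps\big).
\end{equation}
Together with \eqref{E5.7} and \eqref{E5.8} this yields
\begin{equation}\label{E5.13}
R[u_0]\le C\big(e_\eps(0)+\eps\big)\le C .
\end{equation}

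Conversely, \eqref{E5.7} and \eqref{E5.8} show that $|\cH[u]|\le C(R+\eps)$. By \eqref{E5.12}, Lemma~\ref{L4.1} and Theorem~\ref{T5.3} we obtain
\begin{equation}\label{E5.14}
e_\eps(t)+\|\tu(t)\|_1+\|\tu(t)\|^2\le CR[u_0]^{1/2}.
\end{equation}

For the extracellular potential we use $v-v_0=\la\tu+r$. This function has mean value zero, so we may assume that $\int\phi=0$. Choose a smooth field $b$ with $-\dv b=\phi$ and $b\cdot n_{\pa\Om}=0$. Then $\int\phi\,r=\int b\cdot\na r$. Lemma~\ref{L4.2}(ii) and Poincar\'e's inequality give
\begin{equation}\label{E5.15}
\Big|\int\phi\,(v-v_0)\Big|\le C_\phi\|\tu\|_1,\qquad\|v-v_0\|\le C(\|\tu\|+\|z\|).
\end{equation}

Part (i) follows from \eqref{E5.13} -- \eqref{E5.15}. In part (ii) we have $R[u_0]\le C\eps^2$ by Lemma~\ref{L4.3}. Then Theorem~\ref{T5.3} gives $\|z\|^2\le R/\eps\le C\eps$, and \eqref{E2.14} follows from \eqref{E5.14} and \eqref{E5.15}. \qed

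\section{Proof of Theorem~\ref{T2.3}}\label{S6}

We need two standard facts about surface integrals with a continuous positive integrand $\sigma$. The first is the duality formula \cite{AB94}: for every measurable $O\subset\Om$,
\begin{equation}\label{E6.1}
\sup_\xi\Big(-\int_O\dv\xi\Big)=\int_{\Om\cap\pa^*O}\sigma^{**}(x,n)\,dS .
\end{equation}
The supremum is over all $\xi\in C_0^\infty(\Om,\R^d)$ with $|\xi(x)\cdot k|<\sigma(x,k)$ for all $x$ and all $k\ne0$. It is infinite if $O$ does not have finite perimeter in $\Om$.

The second is the relaxation theorem \cite{AB90}, combined with the usual approximation by smooth sets. For every $O$ of finite perimeter there are smooth bounded open sets $O_l$, whose boundaries meet $\pa\Om$ in sets of surface measure zero, such that $O_l\cap\Om\to O$ in measure and
\begin{equation}\label{E6.2}
\int_{\Om\cap\pa O_l}\sigma(x,n)\,dS\to\int_{\Om\cap\pa^*O}\sigma^{**}(x,n)\,dS .
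\end{equation}

\paragraph{The lower bound} Let $u_\eps\to u$ in $L^1(\Om)$ with bounded energies. Then $u$ is the characteristic function of a set $O$. The functions $u_\eps$ are bounded in $L^4$, so $\psi(u_\eps)\to\frac16u$ in $L^1$.

Let $\xi$ be as in \eqref{E6.1} and fix a point of its support. By \eqref{E2.1}, the form $f(p,q)-(\xi\cdot p)^2$ is positive on all nonzero pairs $(ak,bk)$. By compactness it is at least $c(|p|^2+|q|^2)$ on these pairs. Theorem~\ref{T3.1} gives an antisymmetric $\La$ with
\[
f(p,q)-(\xi\cdot p)^2+2\La p\cdot q\ge c(|p|^2+|q|^2)\qquad\text{for all }p,q .
\]
The left side remains nonnegative at nearby points. Outside the support of $\xi$ we can take $\La=0$. A partition of unity therefore produces a smooth, compactly supported, antisymmetric field $\La$ with $f+2\La p\cdot q\ge(\xi\cdot p)^2$ in $\Om$. Using the first identity in \eqref{E4.7}, we obtain
\begin{align*}
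E_\eps[u_\eps]&\ge\int\frac\eps2(\xi\cdot\na u_\eps)^2+\frac1{2\eps}P(u_\eps)^2-\eps\La\na u_\eps\cdot\na v_\eps\\
&\ge-\int\psi(u_\eps)\dv\xi-C\eps\|u_\eps\|\,\|\na v_\eps\| .
\end{align*}
The last term is $O(\eps^{1/2})$, because $\eps\|\na v_\eps\|^2\le CE_\eps[u_\eps]$. We let $\eps\to0$ and take the supremum over $\xi$. By \eqref{E6.1} this proves the lower bound.

\paragraph{The upper bound} The $\Gamma$-upper limit is lower semicontinuous. By \eqref{E6.2} it therefore suffices to treat one smooth set $O_l$, with $\sigma$ in place of $\sigma^{**}$. Extend the conductivities smoothly beyond $\overline\Om$, and define $\rho$, $\la$ and $\ua$ for the surface $\pa O_l$ by \eqref{E2.7}, \eqref{E2.9} and \eqref{E2.12}. These definitions require no convexity.

Since $v$ minimizes the gradient term in the energy, we may estimate this term by inserting $\la\ua$ instead of $v$. With \eqref{E2.1} and $\int|\na\ua|\le C$ we get
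\[
E_\eps[\ua]\le\int\frac\eps2\,\sigma(x,\na\ua)^2+\frac1\eps W(\ua)+C\eps\le\frac1\eps\int_{\Om\cap\{|\rho|<\delta\}}\theta'(\rho/\eps)^2+C\eps .
\]
We have $\int_\R\theta'^2=\frac16$, and $1/|\na\rho|=\sigma(x,n)$ on $\pa O_l$. By the coarea formula the right side converges to $\frac16\int_{\Om\cap\pa O_l}\sigma(x,n)\,dS$. Since $\ua$ converges in $L^1(\Om)$ to the characteristic function of $O_l$, the theorem is proved. \qed

\end{document}
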